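# The Capacity of MIMO Channels with Low-Resolution ADCs to Within a Constant per Stream

Claude

*Autonomous unpublished manuscript*

## Abstract

The capacity of the multiple-input multiple-output (MIMO) Gaussian channel with low-resolution analog-to-digital converters (ADCs) is known mainly in limiting regimes. We determine it to within an absolute constant per spatial stream. The gap does not depend on the channel matrix, the signal-to-noise ratio (SNR), the number of receive antennas or the ADC resolutions. The answer is Telatar's log-determinant with noise variance $1+\Delta_i+\tau_i\Delta_i^2$ at the $i$th ADC. Here $\Delta_i$ is the quantization step, and the weights $\tau_i$ minimize the rate subject to summing to at most the channel rank. For every channel matrix, this formula gives the capacity with standard uniform or companded ADCs for all but an exponentially small fraction of ADC offsets. It also gives the rate of Gaussian codebooks under optimal thresholds, the capacity of isotropic fading channels under optimal thresholds (up to an additional doubly logarithmic term), and the capacity region of the dithered uplink. Finally, we show that Gaussian codebooks can lose an unbounded rate when the input and the thresholds are designed jointly.

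## I. Introduction

Large receive arrays call for coarse ADCs, because converter power grows quickly with resolution. Without quantization, the tradeoff between antennas, power and rate is described by one log-determinant [1]. No comparable formula has been available for quantized receivers.

Exact results mostly concern one receive antenna. Singh, Dabeer and Madhow [2] solved the symmetric one-bit channel, and Koch and Lapidoth [3] showed that asymmetric thresholds do better at low SNR. Bernardo, Zhu and Evans studied the optimal inputs under phase quantization [4] and polar quantization [5]. In [4] they name multi-bit in-phase and quadrature (I/Q) quantization, multiple antennas and multiple users as open directions.

For multiple antennas, each known result covers part of the parameter range.

Mo and Heath [6] found the one-bit capacity at infinite SNR by counting the regions of a hyperplane arrangement. Their finite-SNR bounds depend on the rank and conditioning of the channel. Rini, Barletta, Eldar and Erkip [7] obtained approximate capacities for one transmit antenna, and for receivers that can diagonalize the channel by analog combining; see also [8], [9].

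Treating quantization as additive noise gives a lower bound for every channel [10], [11]. Atrsaei, Sarkiss and Wigger [12] pair this bound with a converse for dithered ADCs, but the gap grows linearly with the number of ADCs.

Yang and Combes [13], [14] give sharp asymptotics through Fisher information when the SNR and the input dimension are fixed and the number of statistically identical antennas tends to infinity. They also observe that dithering can increase the one-bit capacity. For large matrices with i.i.d. entries, the mutual information of i.i.d. inputs is given by the replica formula proved in [15].

This paper gives one formula that holds across all of these regimes for I/Q quantization. We know of no earlier characterization whose gap is independent of the matrix, the SNR, the array size and the resolution. The contributions are as follows.

- For every fixed channel matrix, we determine the capacity to within a constant per stream, for all but an exponentially small fraction of ADC offsets. The transmitter knows both the matrix and the offsets (Theorem 1).
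- We show that no choice of thresholds improves on the formula by more than a constant per stream when the codebook is Gaussian (Theorem 2). Under isotropic fading the same holds for every input, up to a doubly logarithmic term (Theorem 3).
- We determine the capacity region of the dithered uplink to within a constant per transmit dimension (Theorem 4).
- We show that the hypotheses above cannot all be dropped. Under joint design of input and thresholds, Gaussian codebooks can be arbitrarily far from optimal (Theorem 5).

The proofs borrow three ideas. The effective noise variances are a regularized form of Lewis weights [16], [17]. The lower bound starts from the Bhattacharyya bound on mutual information of Haussler and Opper [18]. The resulting integral is evaluated with Ball's form of the Brascamp–Lieb inequality [19].

We make no attempt to optimize the constant, so the results describe scaling and are not numerical estimates. Phase quantizers with more than four sectors are not covered.

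*Notation:* Logarithms are natural. The symbols $c$ and $c_0$ denote large and small positive absolute constants, which may change from line to line. We write $\Phi$ for the standard normal distribution function, $\gamma$ for the standard Gaussian measure on $\mathbb R^n$, $h(\cdot)$ for differential entropy, and $\|H\|_F$ for the Frobenius norm.

## II. Problem Formulation and Main Results

The input $X\in\mathbb R^n$ satisfies $\mathbb E\|X\|^2\le n$. The $i$th ADC receives
$$V_i=h_i^TX+Z_i,\qquad i=1,\dots,m,\tag{1}$$
where the $Z_i$ are i.i.d. standard normal. The matrix $H$ with rows $h_i^T$ has rank $r$ and absorbs the SNR. Zero rows are deleted. A complex channel with I/Q quantization is the case where $n$ and $m$ are twice the numbers of transmit and receive antennas.

The $i$th ADC has at most $k_i\ge1$ thresholds, and its output $Y_i$ identifies the interval containing $V_i$. A $b$-bit ADC has $k_i=2^b-1$. Put
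$$s_i=\sqrt{1+\|h_i\|^2},\qquad \Delta_i=s_i/k_i .$$
Thus $s_i$ is the root-mean-square value of $V_i$ under a white input, and $\Delta_i$ is the nominal step.

**Definition 1.** The *quantized log-determinant* of $H$ is
$$F(H)=\min_{\tau_i\ge0,\ \sum_i\tau_i\le r}\ \frac12\log\det\Big(I_n+\sum_{i=1}^m\frac{h_ih_i^T}{1+\Delta_i+\tau_i\Delta_i^2}\Big).\tag{2}$$

This is a convex program. Indeed, the Cauchy–Binet formula writes the objective as a log-sum-exp of convex functions of $\tau$.

**Definition 2.** A *regular ADC* with offset $\theta_i\in[0,1)$ has output
$$Y_i=\lfloor f_i(V_i)+\theta_i\rfloor .$$
Here $f_i:\mathbb R\to[0,k_i]$ is nondecreasing and $(1/\Delta_i)$-Lipschitz, and it has slope at least $1/(20\Delta_i)$ on $[-2s_i,2s_i]$.

The clipped uniform ADC with full scale $\pm As_i$ is regular for $2\le A\le10$. So is the *Gaussian compander* $f_i(v)=k_i\Phi(v/s_i)$. We write $\Theta$ for an offset vector drawn uniformly from $[0,1)^m$.

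We consider four models. The receiver always knows $H$ and its own thresholds.

- **Model A** *(fixed channel, full transmitter knowledge)*: The ADCs are regular, with fixed offsets $\theta$. The transmitter knows $H$ and $\theta$, and the capacity is $C(\theta)=\sup_X I(X;Y)$. We assume $r=n$, which can be arranged by restricting the input to the row space of $H$ and rescaling.
- **Model B** *(Gaussian codebook, optimal thresholds)*: The input is $X\sim\gamma$. The thresholds are chosen to maximize $I(X;Y)$, and $R_{\rm G}$ is the supremum.
- **Model C** *(isotropic fading, optimal thresholds)*: The matrix $H$ is i.i.d. over time and unknown to the transmitter, and $n\ge3$. Its law is invariant under right multiplication by orthogonal matrices, or by unitary matrices in the complex case. The thresholds may be any functions of $HH^T$. The capacity $C_{\rm erg}$ is optimized over both the input and the thresholds.
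- **Model D** *(uplink)*: The coordinates of $X$ are divided among independent users, each with average power at most its number of coordinates. The ADCs are Gaussian companders. Their offsets are drawn afresh at each channel use and are known only to the receiver.

**Theorem 1.** *In Model A, for every $t>0$,*
$$|C(\theta)-F(H)|\le cn+t$$
*for all $\theta$ outside a subset of $[0,1)^m$ of measure at most $2e^{-t}$. The lower bound is achieved by the Gaussian law restricted to a set that does not depend on $\theta$.*

**Remark on Theorem 1:** Suppose that $\|h_i\|^2=\rho\ge1$ and $k_i=k$ for all $i$, and that $H^TH=\alpha\rho I_n$, where $\alpha=m/n$. Then $\tau_i=1/\alpha$ satisfies the optimality conditions of (2), and
$$F(H)=\frac n2\log\min\{\alpha\rho,\ \alpha k\sqrt\rho,\ \alpha^2k^2\}+O(n).\tag{3}$$
There are three regimes:

- For $\rho\le k^2$, quantization costs only $O(n)$.
- For $k^2\le\rho\le\alpha^2k^2$, the rate grows with $\log\rho$ at half the unquantized slope.
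- For $\rho\ge\alpha^2k^2$, doubling the array is worth one more bit in every ADC.

Up to constants, the additive noise model [10], [11] corresponds to $\tau_i=1$. It gives $\frac n2\log\min\{\alpha\rho,\alpha k^2\}$, and so misses up to $\frac n2\log\alpha$ nats.

Some offsets must be excluded. With $n=1$, equal rows and one-bit ADCs that all have threshold zero, the channel is binomial and its capacity is at most $\frac12\log m+O(1)$ [20]. At high SNR, (3) is $\log m+O(1)$.

**Theorem 2.** *In Model B, $|R_{\rm G}-F(H)|\le cr$. Gaussian companders with suitable offsets achieve the lower bound.*

**Remark on Theorem 2:** For a Gaussian input with covariance $K$, apply the theorem to $HK^{1/2}$.

**Theorem 3.** *In Model C,*
$$\mathbb E[F(H)-cr]\ \le\ C_{\rm erg}\ \le\ \mathbb E\big[F(H)+cr+\log\log(e+\|H\|_F)\big].$$

**Remark on Theorem 3:** This covers Rayleigh fading with at least two transmit antennas, arbitrary receive correlation and arbitrary path losses across the array. The upper bound applies in particular to every fixed I/Q quantizer.

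For a set $\mathcal U$ of users, let $H_{\mathcal U}$ consist of their $n_{\mathcal U}$ columns. Let $F_{\mathcal U}$ be (2) computed for $H_{\mathcal U}$, keeping the steps $\Delta_i$ of the full matrix.

**Theorem 4.** *In Model D, every achievable rate tuple satisfies $\sum_{j\in\mathcal U}R_j\le F_{\mathcal U}+cn_{\mathcal U}$ for all $\mathcal U$. Every tuple satisfying $\sum_{j\in\mathcal U}R_j\le(F_{\mathcal U}-cn_{\mathcal U})^+$ for all $\mathcal U$ is achievable.*

**Theorem 5.** *For every integer $N\ge2$ there is a channel with $n=4$ and one-bit ADCs with the following property. Some admissible input and some thresholds give a mutual information that exceeds, by at least $\log N-c$, that of every admissible Gaussian input under every choice of thresholds.*

**Remark on Theorem 5:** By Theorems 1 and 2, a nearly white Gaussian input and typical offsets cannot be improved by more than a constant per stream from either end of the link alone. Theorem 5 shows that the two ends together can do better, even after the covariance is optimized. We do not determine this jointly optimized capacity.

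Sections III, IV and V prove Theorems 1–4. Theorem 5 is proved in Appendix D.

## III. Capacity of a Fixed Channel

The lemmas and propositions of this section are stated in slightly greater generality, for later use. The rank may be less than $n$. We require only $s_i\ge\sqrt{1+\|h_i\|^2}$, with $\Delta_i=s_i/k_i$. The noiseless ADC input is $U_i=h_i^TX+u_i^0$, where $u_i^0$ is a known constant. We write $W(\cdot|u)$ for the output law of an ADC whose input is $u+Z$.

### A. The Effective Noise Variances

**Lemma 1.** *There are numbers $d_1,\dots,d_m$ such that, with*
$$\Gamma=\Big(I_n+\sum_i\frac{h_ih_i^T}{d_i}\Big)^{-1},\quad \delta_i^2=h_i^T\Gamma h_i,\quad \ell_i=\frac{\delta_i^2}{d_i},\quad F^\circ=-\frac12\log\det\Gamma,$$
*we have*
$$d_i=\max\{1+\Delta_i,\ \delta_i\Delta_i\},\qquad \ell_i\le1,\qquad \sum_i\ell_i\le r,\qquad F\le F^\circ\le F+\frac r2 .\tag{4}$$

*Proof.* See Appendix A. ∎

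One may think of $\delta_i$ as the uncertainty about $U_i$ that remains after all outputs are seen. When $1\le\delta_i\le\Delta_i$, the $i$th ADC is informative only if a threshold falls within that uncertainty. This has probability about $\delta_i/\Delta_i\approx\ell_i$. The gap is independent of $m$ because each ADC contributes an error of order $\ell_i$, and the $\ell_i$ sum to at most $r$.

### B. Converse

**Lemma 2.** *Consider an ADC with a finite threshold set $\mathcal T$. Let $\tilde Z\sim\mathcal N(0,\delta^2)$, $\eta=\min\{\delta^2,1\}$ and $w=\max\{\delta,1\}$. For a nonnegative kernel $q$ with $\sum_yq(y|v)\le1$, put*
$$g(u)=\mathbb E\sum_yW(y|u)\log\frac{W(y|u)}{q(y|u+\tilde Z)} .$$
*There is a kernel for which $g\le\delta^2/2$. There is also a kernel for which $g(u)\le c\,\eta\sum_{t\in\mathcal T}e^{-|u-t|/w}$ for all $u$.*

*Proof.* See Appendix B. ∎

Call the $i$th ADC *coarse* if $\Delta_i\ge2$. Define $\eta_i$ and $w_i$ from $\delta_i$ as in Lemma 2. With $\mathcal T_i$ the threshold set, put
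$$G_i(u)=\eta_i\sum_{t\in\mathcal T_i}e^{-|u-t|/w_i}.$$
For a coarse ADC, (4) gives $\delta_i^2\le d_i\le\max\{\Delta_i^2,\delta_i\Delta_i\}$, so $\delta_i\le\Delta_i$. Also $d_i\le2w_i\Delta_i$ and $\eta_iw_i=\delta_i^2/w_i$. Hence
$$w_i\le\Delta_i,\qquad \eta_iw_i\le2\ell_i\Delta_i .\tag{5}$$

**Proposition 1.** *Let $\tilde X=X+\tilde Z$, where $\tilde Z\sim\mathcal N(0,\Gamma)$ is independent of everything else. For all thresholds and all inputs of finite power,*
$$I(X;Y)\le I(X;\tilde X)+2n+c\sum_{i\ \rm coarse}\mathbb E\,G_i(U_i).\tag{6}$$

*Proof.* We have $I(X;Y)\le I(X;\tilde X)+I(X;Y|\tilde X)$. Given $X$, the outputs are independent of one another and of $\tilde X$.

Bound the second term using the auxiliary output law $\prod_iq_i(y_i|h_i^T\tilde X+u_i^0)$, which depends only on $\tilde X$. Since $h_i^T\tilde Z\sim\mathcal N(0,\delta_i^2)$, this gives
$$I(X;Y|\tilde X)\le\sum_i\mathbb E\,g_i(U_i).$$
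For coarse ADCs, use the second kernel of Lemma 2. For the others, $\delta_i^2\le d_i<\max\{3,2\delta_i\}$ forces $d_i<4$. The first kernel then gives $g_i\le\delta_i^2/2\le2\ell_i$, and these terms sum to at most $2n$. ∎

If $\mathbb E\|X\|^2\le n$, then $\mathbb E\|\tilde X\|^2\le2n$, because $\Gamma\preceq I_n$. Therefore
$$I(X;\tilde X)=h(\tilde X)-\frac n2\log(2\pi e)+F^\circ\le F^\circ+\frac n2\log2 .\tag{7}$$

The thresholds of a regular ADC are at least $\Delta_i$ apart. Under a uniform offset, the mean number of thresholds in $(a,b]$ is $f_i(b)-f_i(a)$. By (5), a coarse regular ADC therefore satisfies, for every $u$,
$$G_i(u)\le\frac2{1-e^{-1}}\le4,\qquad \mathbb E_\Theta G_i(u)\le\frac{2\eta_iw_i}{\Delta_i}\le4\ell_i .\tag{8}$$

*Proof of the upper bound in Theorem 1.* The transmitter knows the offsets and may concentrate its input where $\sum_iG_i$ is large. We charge it for the entropy that this costs.

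Since $G_i(u+a)\ge e^{-|a|/w_i}G_i(u)$ and $\mathbb E|h_i^T\tilde Z|\le w_i$, Jensen's inequality gives
$$\mathbb E\,G_i(U_i)\le e\,\mathbb E\,G_i(h_i^T\tilde X).$$
Insert this and the equality in (7) into (6). Then apply Gibbs' inequality $h(\tilde X)+\mathbb E\varphi(\tilde X)\le\log\int e^{\varphi}$, together with $\mathbb E\|\tilde X\|^2\le2n$. For every admissible input we obtain
$$I(X;Y)\le F^\circ+cn+\log\int_{\mathbb R^n}\exp\Big(c\sum_{i\ \rm coarse}G_i(h_i^Tv)-\frac{\|v\|^2}4\Big)dv .$$
The right side does not depend on the input.

By (8) and convexity of the exponential on $[0,4]$, each factor satisfies $\mathbb E_\Theta e^{cG_i(u)}\le1+c'\ell_i$ for an absolute constant $c'$. The offsets are independent, so the integral has mean at most $(4\pi)^{n/2}e^{c'n}$. Markov's inequality and (4) give $C(\Theta)\le F+cn+t$ with probability at least $1-e^{-t}$. ∎

### C. Achievability

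For an ADC with offset $\theta$, let
$$B_\theta(u,u')=\sum_y\sqrt{W(y|u)W(y|u')}$$
be the Bhattacharyya coefficient.

**Lemma 3.** *Let $s\ge1$ and $\omega\in[0,1]$. Suppose that the function $f$ of a regular ADC has slope at least $\omega/\Delta$ on $[u-s,u+s]$. Then for every $u'$, with $\xi=|u'-u|$,*
$$\mathbb E_\Theta B_\Theta(u,u')\le\exp\Big(-\frac{c_0\,\omega\min\{\xi^2,\xi,s\}}{1+\Delta}\Big).$$

*Proof.* See Appendix C. ∎

Define
$$\Psi(x)=\frac{\|x\|^2}2+\sum_i\ell_i\frac{(h_i^Tx)^2}{s_i^2},$$
$$\Lambda_\theta(x)=\int e^{-\Psi(x')}\prod_iB_{i,\theta_i}(h_i^Tx+u_i^0,\ h_i^Tx'+u_i^0)\,dx' .$$
Bound $h(X|Y)$ by the cross-entropy with the density proportional to $\sqrt{W(Y|x')}\,e^{-\Psi(x')}$, where $W(y|x)$ is the law of the whole output vector. This gives
$$h(X|Y)\le\mathbb E\Psi(X)+\mathbb E\log\int\sqrt{\frac{W(Y|x')}{W(Y|X)}}\,e^{-\Psi(x')}dx' .$$
Jensen's inequality over $Y$ given $X$ now yields, at offset $\theta$,
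$$I(X;Y)\ge h(X)-\mathbb E\Psi(X)-\mathbb E\log\Lambda_\theta(X).\tag{9}$$
This argument works for any thresholds and any $\Psi$ with $e^{-\Psi}$ integrable.

We use the following form of the Brascamp–Lieb inequality [19]. If $a_j$ are unit vectors and $p_j>0$ satisfy $\sum_jp_ja_ja_j^T=I_n$, then for nonnegative integrable $\varphi_j$,
$$\int_{\mathbb R^n}\prod_j\varphi_j(a_j^Tz)^{p_j}dz\le\prod_j\Big(\int_{\mathbb R}\varphi_j\Big)^{p_j}.\tag{10}$$

**Proposition 2.** *Fix $x$ and put $u_i=h_i^Tx+u_i^0$. Suppose that $f_i$ has slope at least $\omega_i/\Delta_i$ on $[u_i-s_i,u_i+s_i]$, where $\omega_i\in[0,1]$. Let*
$$\mu(x)=\frac{\det\big(I_n+\sum_i\omega_ih_ih_i^T/d_i\big)}{\det\big(I_n+\sum_ih_ih_i^T/d_i\big)}\in(0,1].$$
*Then*
$$\mathbb E_\Theta\Lambda_\Theta(x)\le e^{cn-F^\circ}\mu(x)^{-3/2}.$$

*Proof.* Let $\Gamma_x=(I_n+\sum_i\omega_ih_ih_i^T/d_i)^{-1}$, so that $\Gamma_x\succeq\Gamma$. Put
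$$\tilde\delta_i^2=h_i^T\Gamma_xh_i,\qquad \kappa_i=\frac{\tilde\delta_i^2}{\delta_i^2}\ge1,\qquad p_i=\frac{\omega_i\tilde\delta_i^2}{d_i},\qquad a_i=\frac{\Gamma_x^{1/2}h_i}{\tilde\delta_i}.$$
The $a_i$ are unit vectors, and
$$\sum_ip_ia_ia_i^T+\Gamma_x=I_n .\tag{11}$$

Average $\Lambda_\Theta(x)$ over the independent offsets and substitute $x'=\Gamma_x^{1/2}z$. Discard the factors with $p_i=0$, each of which is at most one.

If $\Gamma_x$ has eigenvalues $\nu_j$ and orthonormal eigenvectors $e_j$, then $e^{-\|x'\|^2/2}=\prod_j(e^{-(e_j^Tz)^2/2})^{\nu_j}$. By (11), we may apply (10) to the vectors $a_i$ and $e_j$ with the weights $p_i$ and $\nu_j$. This gives
$$\mathbb E_\Theta\Lambda_\Theta(x)\le(2\pi)^{n/2}(\det\Gamma_x)^{1/2}\prod_{i:\,p_i>0}A_i^{p_i},$$
where
$$A_i=\frac1{\tilde\delta_i}\int_{\mathbb R}\big(\mathbb E_\Theta B_{i,\Theta_i}(u_i,u_i^0+v)\big)^{1/p_i}\exp\Big(-\frac{\ell_iv^2}{p_is_i^2}\Big)dv .$$

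We first bound $A_i$, omitting the index $i$. Let $\lambda=c_0d/(\tilde\delta^2(1+\Delta))$, with $c_0$ from Lemma 3. By that lemma, the first factor of the integrand is at most $e^{-\lambda\xi^2}+e^{-\lambda\xi}+e^{-\lambda s}$, where $\xi=|u^0+v-u|$. Since $se^{-\lambda s}\le1/\lambda$ and $p/\ell\le\kappa$,
$$\tilde\delta A\le\sqrt{\pi/\lambda}+\frac{2+\sqrt{\pi\kappa}}{\lambda}.$$

By (4), $1+\Delta\le d$, so $1/\lambda\le c\tilde\delta^2$. Also $\delta\Delta\le d$ and $\delta\le\sqrt d\le d$, so $\delta(1+\Delta)\le2d$. It follows that $1/\lambda\le c\tilde\delta^2/\delta=c\tilde\delta\sqrt\kappa$. Hence $A_i\le c\kappa_i$.

Next, let $R=\Gamma_x^{-1/2}\Gamma\,\Gamma_x^{-1/2}$. Then $0\prec R\preceq I_n$, $\det R=\mu(x)$ and $a_i^TRa_i=1/\kappa_i$. Concavity of the logarithm gives $\log\kappa_i\le a_i^T(-\log R)a_i$. By (11),
$$\sum_ip_i\log\kappa_i\le\operatorname{tr}(-\log R)=-\log\mu(x).$$
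Finally, $\sum_ip_i\le n$ and $\det\Gamma_x=e^{-2F^\circ}/\mu(x)$. Combining these bounds proves the proposition. ∎

The Cauchy–Binet formula states that
$$\det\Big(I_n+\sum_i\frac{\omega_ih_ih_i^T}{d_i}\Big)=\sum_S\det(H_SH_S^T)\prod_{i\in S}\frac{\omega_i}{d_i},$$
where $H_S$ consists of the rows in $S$. Thus there is a random set $S$ of at most $n$ rows, whose law does not depend on $x$, such that
$$\mu(x)=\mathbb E_S\prod_{i\in S}\omega_i,\qquad \Pr(i\in S)=\ell_i .\tag{12}$$
The second identity follows by differentiating the first with respect to $\omega_i$ at $\omega=(1,\dots,1)$.

*Proof of the lower bound in Theorem 1.* A regular ADC may saturate, so we take $\omega_i=\frac1{20}\mathbf 1\{|h_i^Tx|\le s_i\}$. Let
$$\mathcal K=\Big\{x:\ \|x\|^2\le n,\ \ \sum_i\ell_i\frac{(h_i^Tx)^2}{s_i^2}\le4n\Big\}.$$
The first condition has $\gamma$-probability at least $1/2$. The second fails with probability at most $1/4$, by Markov's inequality. So $\gamma(\mathcal K)\ge1/4$.

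The Khatri–Šidák inequality [21] states that $\gamma(\mathcal A\cap\mathcal B)\ge\gamma(\mathcal A)\gamma(\mathcal B)$ when $\mathcal A$ is symmetric and convex and $\mathcal B$ is a symmetric slab. Each slab $\{|h_i^Tx|\le s_i\}$ has measure above $2/3$. Applying the inequality repeatedly in (12) gives
$$\int_{\mathcal K}\mu\,d\gamma\ge\frac14\,30^{-n}.$$
Since $\mu\le1$, the set $\mathcal G=\{x\in\mathcal K:\mu(x)\ge30^{-n}/8\}$ satisfies $\gamma(\mathcal G)\ge30^{-n}/8$.

Let $X$ have the law $\gamma$ conditioned on $\mathcal G$. Then $\|X\|^2\le n$, $\Psi(X)\le5n$ and $h(X)\ge\log\gamma(\mathcal G)\ge-cn$. By (9) and Jensen's inequality,
$$C(\theta)\ge-cn-\log\mathbb E_X\Lambda_\theta(X).$$
Proposition 2 gives $\mathbb E_\Theta\mathbb E_X\Lambda_\Theta(X)\le e^{cn-F^\circ}$. By Markov's inequality and (4), $C(\Theta)\ge F-cn-t$ with probability at least $1-e^{-t}$. This completes the proof of Theorem 1. ∎

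## IV. Capacity with Optimal Thresholds

### A. Gaussian Codebooks

**Proposition 3.** *Let $X\sim\gamma$, and let the ADCs be Gaussian companders. Let the shifts $u_i^0$ be known to the receiver and possibly random. Assume that they are independent of $(X,Z,\Theta)$ and that $\mathbb EU_i^2\le s_i^2$. Then*
$$I(X;Y|\Theta,u^0)\ge F-cn .$$

*Proof.* On $[u-s_i,u+s_i]$, the slope of the compander is at least $e^{-u^2/s_i^2}/(7\Delta_i)$. So we may take $\omega_i=e^{-U_i^2/s_i^2}/7$. By (12) and Jensen's inequality,
$$\mathbb E\log\mu(X)\ge\sum_i\ell_i\,\mathbb E\log\omega_i\ge-(1+\log7)n .$$
Also $h(X)\ge0$ and $\mathbb E\Psi(X)\le3n/2$. Average (9) over $\Theta$ and $u^0$, move the average over $\Theta$ inside the logarithm, and apply Proposition 2. ∎

**Proposition 4.** *In the setting of Section II, suppose that $\mathbb E\|X\|^2\le n$ and that each $h_i^TX$ has a density bounded by $1/\|h_i\|$. Then $I(X;Y)\le F(H)+cn$ for every choice of thresholds.*

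*Proof.* A coarse ADC has $s_i\ge2$, so $s_i\le2\|h_i\|$. By (5),
$$\mathbb E\,G_i(U_i)\le\frac{2k_i\eta_iw_i}{\|h_i\|}\le\frac{4s_i\ell_i}{\|h_i\|}\le8\ell_i .$$
Now apply (6), (7) and (4). ∎

*Proof of Theorem 2.* Projecting $X$ onto the row space of $H$ changes neither $HX$ nor $F(H)$, so we may assume $n=r$. Proposition 4 gives the upper bound. Proposition 3 gives the lower bound on average over the offsets, and therefore for some offset. ∎

### B. Isotropic Fading

*Proof of Theorem 3.* For the lower bound, use $X\sim\gamma$ and Gaussian companders, which depend on $H$ only through its row norms. Apply Proposition 3 in the row space of each realization. Averaging over $H$ shows that some fixed offset vector achieves $\mathbb E[F(H)-cr]$.

For the upper bound, let $O$ be an independent Haar-distributed element of the invariance group. Replacing $H$ by $HO$ changes neither the fading law nor the thresholds. Moreover,
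$$I(X;Y|H,O)\le I(OX;Y|H).$$
So we may assume that $X$ is spherically symmetric. Fix $H\ne0$, and put $\varrho=\|X\|/\sqrt n$, so that $\mathbb E\varrho^2\le1$.

We first note that, for $a>0$,
$$F(aH)\le F(H)+r\log\max\{a,1\},\tag{13}$$
where the steps on the left are those of $aH$. For $a\ge1$, this holds because every denominator in (2) increases. For $a\le1$, the new step is at least $a\Delta_i$, so every new denominator is at least $a^2$ times the old one.

Let
$$j_0=\lceil\log_2\max\{1,\|H\|_F\}\rceil,\qquad J=\max\{\lceil\log_2\varrho\rceil,-j_0\}.$$
Then $\mathbb EJ^+\le\mathbb E\varrho\le1$. Compare the law of $J$ with the law that puts mass $1/(2j_0+2)$ on each $j\in\{-j_0,\dots,0\}$ and mass $2^{-j-1}$ on each $j\ge1$. This shows that the entropy of $J$ is at most
$$\log(j_0+1)+c\le\log\log(e+\|H\|_F)+c .$$

Given $J=-j_0$, we have $\mathbb E\|HX\|^2\le1$. The mutual information is then at most $1/2$, even without quantization.

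Given $J=j>-j_0$, we have $2^{j-1}<\varrho\le2^j$. For $n\ge3$, a coordinate of a uniform point on the sphere of radius $\sqrt n$ has density at most $1/\sqrt{2\pi}$. So $h_i^TX$ has conditional density at most $1/(2^j\|h_i\|)$. The projection of $2^{-j}X$ onto the row space has conditional power at most $r$. Apply Proposition 4 to this projection and the matrix $2^jH$. With (13), we obtain
$$I(X;Y|J=j)\le F(H)+cr+rj^+\log2 .$$

Finally, $I(X;Y)$ is at most $I(X;Y|J)$ plus the entropy of $J$. Averaging over $H$ completes the proof. ∎

## V. Capacity Region of the Uplink

*Proof of Theorem 4.* By the multiple-access coding theorem [22], the capacity region is the closure of the union of the sets
$$\sum_{j\in\mathcal U}R_j\le I(X_{\mathcal U};Y|X_{\mathcal U^c},\Theta,T)\quad\text{for all }\mathcal U .$$
Here $T$ is a time-sharing variable, and the inputs are conditionally independent given $T$ and satisfy the power constraints.

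Fix $\mathcal U$ and apply Section III to $H_{\mathcal U}$. The signals of the other users form the known shifts $u_i^0$.

For the converse, apply (6) given $(X_{\mathcal U^c},\Theta,T)$ and average. The offsets are independent of all inputs, so (8) bounds the last term by $cn_{\mathcal U}$. The first term is at most $I(X_{\mathcal U};\tilde X_{\mathcal U})$, which by (7) and (4) is at most $F_{\mathcal U}+cn_{\mathcal U}$.

For achievability, let all inputs be standard Gaussian. Then $\mathbb EU_i^2\le s_i^2$, and Proposition 3 gives $I(X_{\mathcal U};Y|X_{\mathcal U^c},\Theta)\ge F_{\mathcal U}-cn_{\mathcal U}$ for every $\mathcal U$. ∎

## VI. Conclusion

Up to a constant per stream, an array of low-resolution ADCs with generic offsets behaves like an unquantized array with noise variances $1+\Delta_i+\tau_i\Delta_i^2$. The usual quantization noise $\Delta_i^2$ is not paid in full at every antenna. It is shared among the antennas, with a total weight of at most the channel rank. The term $\Delta_i$ produces an intermediate SNR regime that the additive noise model misses. The same formula governs fixed channels, isotropic fading and the uplink.

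Three questions remain. The first is the best value of the constant. The second is the capacity under joint design of input and thresholds, which by Theorem 5 needs a different formula. The third is the extension to phase quantizers, whose resolution depends on the received amplitude.

## Appendix A: Proof of Lemma 1

Let $F_\tau\ge0$ be the objective in (2). The function $F_\tau+\frac12\sum_i\tau_i$ attains its minimum over $\tau\ge0$. At a minimizer, put $d_i=1+\Delta_i+\tau_i\Delta_i^2$.

Since $\partial F_\tau/\partial\tau_i=-\delta_i^2\Delta_i^2/(2d_i^2)$, the first-order conditions say that $\delta_i\Delta_i\le d_i$, with equality when $\tau_i>0$. This gives the formula for $d_i$.

Let $D=\operatorname{diag}(d_i)$. The $\ell_i$ are the diagonal entries of $D^{-1/2}H\Gamma H^TD^{-1/2}$, which has rank $r$ and eigenvalues in $[0,1)$. Hence $\ell_i\le1$ and $\sum_i\ell_i\le r$.

If $\tau_i>0$, then $\tau_i\Delta_i^2\le d_i=\delta_i\Delta_i$, so $\tau_i\le\delta_i/\Delta_i=\ell_i$. Thus $\tau$ is feasible in (2), and $F\le F^\circ$. Comparing the penalized objective with its value at a minimizer of (2) gives $F^\circ\le F+r/2$. ∎

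## Appendix B: Proof of Lemma 2

For $q=W$, data processing gives $g(u)\le\mathbb E\tilde Z^2/2=\delta^2/2$. For the second kernel we distinguish two cases.

**Case A ($\delta\le1/4$).** Take $q=W$ again, and condition on $\tilde Z=a$. Let $R+1$ be the density of $\mathcal N(u,1)$ with respect to $Q=\mathcal N(u+a,1)$. Let $E$ be the quantizer cell containing $u+a$, and put $\varepsilon=Q(E^c)$.

The divergence between the two output laws is at most their $\chi^2$-divergence,
$$\chi^2=\sum_{\text{cells }E'}\frac{\mathbb E_Q[R;E']^2}{Q(E')} .$$
We have $\mathbb E_Q[R;E]=-\mathbb E_Q[R;E^c]$. So the Cauchy–Schwarz inequality gives both
$$\chi^2\le\frac{\mathbb E_Q[R^2;E^c]}{1-\varepsilon}\le\frac{\sqrt\varepsilon}{1-\varepsilon}\,(\mathbb E_QR^4)^{1/2}\qquad\text{and}\qquad\chi^2\le(\mathbb E_QR^4)^{1/2}.$$
Using the first bound for $\varepsilon\le1/2$ and the second otherwise, $\chi^2\le2\sqrt\varepsilon\,(\mathbb E_QR^4)^{1/2}$.

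With $z=e^{a^2}$,
$$\mathbb E_QR^4=(z-1)^2(z^4+2z^3+3z^2-3)\le6a^4e^{6a^2}.$$
The tail bound $\Pr(|Z|\ge\xi)\le ce^{-2\xi}$ gives $\sqrt\varepsilon\le ce^{|a|-\operatorname{dist}(u,\mathcal T)}$. Therefore
$$g(u)\le c\,e^{-\operatorname{dist}(u,\mathcal T)}\,\mathbb E\big[\tilde Z^2e^{3\tilde Z^2+|\tilde Z|}\big]\le c\,\delta^2e^{-\operatorname{dist}(u,\mathcal T)} .$$
This is the claim, since $\eta=\delta^2$ and $w=1$.

**Case B ($\delta>1/4$).** The output is equivalent to the signs $b_t=\operatorname{sign}(u+Z-t)$ for $t\in\mathcal T$. Take
$$q(y|v)=\prod_{t\in\mathcal T}\big(1+e^{-b_t(v-t)/w}\big)^{-1},$$
whose sum over $y$ is at most one. Drop the term $\sum_yW\log W\le0$ and use $\log(1+x)\le x$. This gives
$$g(u)\le\sum_t\mathbb E\,e^{-b_t(u+\tilde Z-t)/w}.$$
Let $\xi=|u-t|$. The sign $b_t$ agrees with that of $u-t$ unless $|Z|\ge\xi$. Since $w\ge\max\{\delta,1\}$, the term for $t$ is at most
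$$\mathbb E\,e^{|\tilde Z|/w}\,\big(e^{-\xi/w}+ce^{-2\xi}e^{\xi/w}\big)\le c\,e^{-\xi/w}.$$
The claim follows because $\eta\ge1/16$. ∎

## Appendix C: Proof of Lemma 3

An interval $(a,b]$ contains a threshold with probability $\min\{1,f(b)-f(a)\}$. If $t$ is a threshold, then the comparison with $t$ is a function of the output. The Bhattacharyya coefficient of two laws at total variation distance $v$ is at most $\sqrt{1-v^2}$. Hence
$$B_\theta(u,u')^2\le1-\big(\Phi(t-u)-\Phi(t-u')\big)^2.\tag{14}$$

**Case A ($\xi\le1$).** With probability at least $\min\{1,2\omega/\Delta\}\ge\omega/(1+\Delta)$, some threshold lies in $[u-1,u+1]$. For such a threshold, $|\Phi(t-u)-\Phi(t-u')|\ge\Phi'(2)\xi$. By (14),
$$\mathbb E_\Theta B_\Theta\le1-\frac{c_0\,\omega\xi^2}{1+\Delta}.$$

**Case B ($\xi>1$).** Let $\zeta=\min\{\xi,s\}\ge1$. Consider the segment of length $\zeta$ that starts at $u$ and points toward $u'$. Its middle third contains a threshold with probability at least $p=\min\{1,\omega\zeta/(3\Delta)\}$.

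A square contains its inscribed disk, so $\Pr(|Z|\le a)^2\ge1-e^{-a^2/2}$. With $a=\zeta/3$, (14) shows that such a threshold forces $B_\theta\le e^{-\zeta^2/36}\le e^{-\zeta/36}$.

If $p=1$, this proves the claim. Otherwise,
$$\mathbb E_\Theta B_\Theta\le1-(1-e^{-1/36})p\le e^{-c_0\omega\zeta/\Delta}. \qquad ∎$$

## Appendix D: Proof of Theorem 5

Let $A=N^6$ and $v_j=(\cos\frac{\pi j}N,\sin\frac{\pi j}N)$ for $j=1,\dots,N$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. Class $j$ consists of the four rows $(Av_j,\pm e_1)$ and $(Av_j,\pm e_2)$, each repeated $2M$ times. The integer $M$ will be large compared with $N$.

**Gaussian inputs.** The mean can be absorbed into the thresholds. Let $K$ be the covariance, so that $\operatorname{tr}K\le4$. Apply Theorem 2 to $HK^{1/2}$ and take $\tau=0$ in (2). This gives
$$I(X;Y)\le c+\frac12\log\det\Big(I_4+K\sum_i\frac{h_ih_i^T}{1+\sqrt{1+h_i^TKh_i}}\Big).\tag{15}$$

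Let $K_1$ be the upper $2\times2$ block of $K$. Let $\alpha^2\ge\beta^2$ be the eigenvalues of $A^2K_1$, with unit eigenvector $e$ for $\alpha^2$. Then $\alpha\le2A$. Put
$$w_j=\Big(1+A\sqrt{v_j^TK_1v_j}\Big)^{-1},\qquad \bar w=\sum_jw_j .$$
For a row of class $j$, we have $\sqrt{h_i^TKh_i}\ge A\sqrt{v_j^TK_1v_j}-2$. So its denominator in (15) is at least $1/(2w_j)$.

The four rows of class $j$ have $\sum hh^T=\operatorname{diag}(4A^2v_jv_j^T,\,2I_2)$. Also $K\preceq2\operatorname{diag}(K_1,4I_2)$ and $w_j\le1/(\alpha|v_j^Te|)$. By Hadamard's inequality in the eigenbasis of $K_1$, the determinant in (15) is at most
$$c\,(1+M\alpha N)(1+M\beta^2\bar w)(1+M\bar w)^2 .$$

Every $w_j$ is at most $1/(1+\beta)$. For all but at most one $j$, we have $|v_j^Te|\ge\sin(\pi/2N)\ge1/N$. Hence $\bar w\le1/(1+\beta)+N^2/\alpha$, and
$$\alpha\beta^2\bar w^3\le4\alpha+4N^6\le12A .$$
The determinant is thus at most $cM^4AN$ plus lower powers of $M$, whose coefficients are bounded in terms of $N$ alone. For large $M$, uniformly over $K$ and the thresholds,
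$$I(X;Y)\le2\log M+\frac12\log(AN)+c .\tag{16}$$

**A better input.** Write $X=(X_1,X_2)$ with independent $X_1,X_2\in\mathbb R^2$. Let $X_2$ be uniform on $[-\frac12,\frac12]^2$. Let $X_1$ be uniform on the union of the strips
$$E_j=\{x_1:\ \tfrac12\le\|x_1\|\le1,\ |v_j^Tx_1|\le1/A\}.$$
These strips are disjoint, and each has area at least $1/A$. So $h(X)\ge\log(N/A)$ and $\|X\|^2\le4$.

For each row, give $M$ copies the threshold zero. Give the other $M$ copies Gaussian companders with independent uniform offsets.

We apply (9) with $\Psi(x)=\|x\|^2/2$. Fix $x$ with $x_1\in E_j$, and put $z=x'-x$. For a row $h$, write $\xi=|h^Tz|$.

By Lemma 3, each compander contributes a mean factor of at most $\exp(-c_0\min\{\xi^2,1\}/A)$. Rows of class $j$ have $|h^Tx|\le3/2$. So by (14), their zero thresholds contribute at most $e^{-c_0\xi^2}$ whenever $\xi\le1$.

If some row has $\xi>1$, the mean product of the Bhattacharyya coefficients is at most $e^{-c_0M/A}$. Otherwise, since $\sum_lv_lv_l^T=\frac N2I_2$, it is at most $e^{-c_0Mz^TPz}$, where
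$$P=\operatorname{diag}\Big(A^2v_jv_j^T+\frac{AN}2I_2,\ I_2\Big),\qquad \det P\ge\frac{A^3N}2 .$$
For large $M$ we therefore have $\mathbb E_\Theta\Lambda_\Theta(x)\le cM^{-2}(A^3N)^{-1/2}$. By (9), some choice of offsets gives
$$I(X;Y)\ge\log\frac NA+2\log M+\frac12\log(A^3N)-c=2\log M+\frac12\log(AN)+\log N-c .$$
Comparing this with (16) proves the theorem. ∎

## References

[1] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, 1999.

[2] J. Singh, O. Dabeer, and U. Madhow, "On the limits of communication with low-precision analog-to-digital conversion at the receiver," *IEEE Trans. Commun.*, 2009.

[3] T. Koch and A. Lapidoth, "At low SNR, asymmetric quantizers are better," *IEEE Trans. Inf. Theory*, 2013.

[4] N. I. Bernardo, J. Zhu, and J. Evans, "On the capacity-achieving input of channels with phase quantization," arXiv:2106.11007.

[5] N. I. Bernardo, J. Zhu, and J. Evans, "On the capacity-achieving input of the Gaussian channel with polar quantization," arXiv:2205.05850.

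[6] J. Mo and R. W. Heath Jr., "Capacity analysis of one-bit quantized MIMO systems with transmitter channel state information," arXiv:1410.7353.

[7] S. Rini, L. Barletta, Y. C. Eldar, and E. Erkip, "A general framework for MIMO receivers with low-resolution quantization," arXiv:1702.08133.

[8] A. Khalili, S. Rini, L. Barletta, E. Erkip, and Y. C. Eldar, "On MIMO channel capacity with output quantization constraints," arXiv:1806.01803.

[9] N. I. Bernardo, J. Zhu, Y. C. Eldar, and J. Evans, "Capacity bounds for one-bit MIMO Gaussian channels with analog combining," arXiv:2204.04033.

[10] A. Mezghani and J. A. Nossek, "Capacity lower bound of MIMO channels with output quantization and correlated noise," *IEEE ISIT*, 2012.

[11] O. Orhan, E. Erkip, and S. Rangan, "Low power analog-to-digital conversion in millimeter wave systems: Impact of resolution and bandwidth on performance," *ITA Workshop*, 2015.

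[12] H. Atrsaei, M. Sarkiss, and M. Wigger, "Fundamental limits of quantized MIMO ISAC under Gaussian signaling," arXiv:2606.31301.

[13] S. Yang and R. Combes, "Asymptotic capacity of 1-bit MIMO fading channels," arXiv:2407.16242.

[14] S. Yang and R. Combes, "From Bayesian asymptotics to general large-scale MIMO capacity," arXiv:2504.13325.

[15] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," *Proc. Natl. Acad. Sci. USA*, 2019.

[16] D. R. Lewis, "Finite dimensional subspaces of $L_p$," *Studia Math.*, 1978.

[17] M. B. Cohen and R. Peng, "$\ell_p$ row sampling by Lewis weights," *ACM STOC*, 2015.

[18] D. Haussler and M. Opper, "Mutual information, metric entropy and cumulative relative entropy risk," *Ann. Statist.*, 1997.

[19] K. Ball, "Volumes of sections of cubes and related problems," in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1376, 1989.

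[20] Q. Xie and A. R. Barron, "Minimax redundancy for the class of memoryless sources," *IEEE Trans. Inf. Theory*, 1997.

[21] C. G. Khatri, "On certain inequalities for normal distributions and their applications to simultaneous confidence bounds," *Ann. Math. Statist.*, 1967; Z. Šidák, "Rectangular confidence regions for the means of multivariate normal distributions," *J. Amer. Statist. Assoc.*, 1967.

[22] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.
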